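\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mlem}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\tl}{\widetilde}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Non-computable KAM thresholds}
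\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct computable rotation numbers for which the analytic invariant
circle of the standard map breaks down at a non-computable value of the
coupling constant.
\end{abstract}
\maketitle

\section{Summary of the paper}

The standard map
$$(x,y)\mapsto(x+y+k\sin x,\;y+k\sin x)$$
is the usual test case for KAM theory. For a Brjuno rotation number $\om$ and a
small coupling $k$ it has an invariant circle on which it is analytically
conjugate to the rotation by $2\pi\om$. The {\it critical function} $K(\om)$ is
the real value of the coupling at which this first ceases to be true. Since the
work of Greene \cite{Gr}, many methods have been devised for calculating
$K(\om)$. We ask whether this number can always be calculated, at least in
principle, when $\om$ is known to any desired accuracy. The answer is negative.

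\medskip
\noindent
{\bf Main Theorem.}
{\it Every open interval in $(0,1)$ contains a computable Brjuno number $\om$
for which $K(\om)$ is a non-computable real number.}

\medskip
\noindent
The conclusion does not depend on singling out analyticity. For our values of
$\om$, the thresholds defined by the blow-up of H\"older, Sobolev or $C^m$ norms
of the conjugacy are all equal to $K(\om)$.

In \S\ref{sec-intro} we give the definitions, review earlier work, and reduce the
Main Theorem to an analytic statement. In \S\ref{sec-insert} we determine how one
large partial quotient of $\om$ affects the invariant circles. Two facts from
potential theory are proved in \S\ref{sec-potential}, and the construction is
carried out in \S\ref{sec-proof}.

\section{Introduction}
\label{sec-intro}

\subsection{Computable numbers and functions}
A real number is {\it computable} if some algorithm, on input $n$, outputs a
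rational within $2^{-n}$ of it. A function on a subset of $\RR^d$ is computable
if some algorithm finds its value at a point to any requested precision, given
access to arbitrarily good approximations of that point. Integrals, derivatives
of holomorphic and harmonic functions, and limits with known rates of
convergence preserve computability. A true strict inequality between computable
functions on a closed rational interval, disk or annulus can be verified in
finite time. See \cite{We} for these facts.

The {\it halting set} is a set of positive integers which an algorithm can list
without repetitions, but for which no algorithm decides membership.

\subsection{Invariant circles of the standard map}
Orbits of the standard map correspond to solutions of
$x_{j+1}-2x_j+x_{j-1}=k\sin x_j$. Let $\om\in(0,1)$ be irrational and put
$\al=2\pi\om$.

\begin{defn}
A {\it hull function} for $(\om,k)$ is a continuous map $X:\RR\to\RR$ such that
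$X-\id$ is $2\pi$-periodic and
\begin{equation}
\label{hull}
X(\theta+\al)-2X(\theta)+X(\theta-\al)=k\sin X(\theta).
\end{equation}
The {\it critical function} $K(\om)$ is the supremum of all $k\ge0$ such that
there is a real-analytic hull function for $(\om,k')$ whenever $0\le k'<k$.
\end{defn}

This is the lower analytic critical function of Berretti and Gentile \cite{BG2}.
If $X$ is a homeomorphism, then
$\theta\mapsto(X(\theta),X(\theta)-X(\theta-\al))$ parametrizes an invariant
circle and conjugates the dynamics on it to a rotation. Equation (\ref{hull})
also describes the equilibria of the Frenkel--Kontorova chain, where the loss of
analytic solutions is Aubry's transition by breaking of analyticity \cite{AL}.
We need the following standard uniqueness property.

\begin{prop}
\label{unique}
If a hull function $X$ is a homeomorphism, then every hull function $Y$ for the
same pair $(\om,k)$ has the form $X(\theta+c)$.
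\end{prop}

\begin{proof}
Let $c=\min(X^{-1}\circ Y-\id)$. Then $Y(\theta)\ge X(\theta+c)$, with equality
at some $\theta_0$. By (\ref{hull}), equality also holds at $\theta_0\pm\al$, and
hence on a dense set.
\end{proof}

We write $\om=[a_1,a_2,\ldots]$ for the continued fraction of $\om$. The number
$\om$ is {\it noble} if $a_j=1$ for all large $j$. It is a {\it Brjuno number} if
the denominators of its convergents satisfy $\sum(\log q_{j+1})/q_j<\infty$.

\subsection*{Calculating the critical function}
For the golden mean, Greene's method \cite{Gr} predicts $K\approx0.971635$.
Computer-assisted proofs show that the golden circle exists at $k=0.9716$
(Figueras, Haro and Luque \cite{FHL}) and does not exist at $k=0.9718$ (Jungreis
\cite{Ju}). Stark \cite{St} proved that a criterion for the non-existence of
invariant circles is exhaustive. Calleja and de la Llave \cite{CL} justified, for
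Diophantine $\om$, a method which locates the breakdown by the blow-up of Sobolev
norms. The dependence of $K$ on $\om$ was studied numerically by Marmi and Stark
\cite{MS} and by Berretti and Gentile \cite{BG2}. The latter remark that
non-Diophantine Brjuno numbers are beyond the available computing resources, and
that for irregular partial quotients one cannot tell when Greene's method has
converged. The Main Theorem shows that no method can overcome this difficulty in
general.

The rigorous results on the arithmetic of the problem mostly concern a different
quantity, the radius of convergence of the hull function as a power series in
$k$. Its logarithm equals $-2$ times the Brjuno function up to a bounded error;
see \cite{BG1}, and Davie \cite{Da} for the semistandard map. An estimate with a
bounded error cannot decide computability. Note also that discontinuity of $K$
only rules out a single algorithm working for all $\om$. It does not prevent each
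value $K(\om)$ from being computable.

\subsection*{Outline of the construction}
Our strategy comes from the theory of Siegel disks. Buff and Ch\'eritat, and
Avila (see \cite{ABC}), lowered the conformal radius of a Siegel disk by
prescribed amounts through arbitrarily small changes of the rotation number, and
so obtained smooth boundaries. Braverman and Yampolsky used such drops, produced
by large partial quotients, to construct non-computable Julia sets \cite{BY1},
and later to encode the halting set in the radius at a computable parameter
\cite{BY2}. These are the closest earlier results.

Suppose that the hull function is holomorphic in the strip $|\Im\theta|<H(k)$.
After a convergent $p/q$ of $\om$, insert a partial quotient of size $e^{tq/2}$.
If $q$ is large, then $\om$ hardly changes, and we expect $H$ to drop by $t$. The
first zero of $H$ on the real axis should then move to the left by a definite
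amount.

The obstacle is that the drop at a given $k$ depends on a resonant coefficient
$R(k)$, which may be unexpectedly small. The drop could occur at some real values
of $k$ and fail to occur at others, and there is no Schwarz Lemma to compare
them. We get around this by letting $k$ be complex. At $k=0$ a positivity
property shows that the drop is almost exactly $t$. The shortfall in the drop is
a non-negative superharmonic function of $k$, outside holes left by the earlier
steps. A Harnack inequality for domains with holes then shows that the shortfall
is small at most real points. Finally, we steer the threshold to a point at which
all the shortfalls are small.

\subsection*{Main analytic result}

\begin{thm}
\label{analytic}
Let $I\subset(0,1)$ be an open interval, and let $\tau_1,\tau_2,\ldots$ be a
computable sequence of positive rationals with $\sum\tau_i\le1/100$. There exist
a computable Brjuno number $\om\in I$, a rational $\rho>0$, a computable
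decreasing sequence of rationals $b_n\in(1/4,1/2]$, and indices
$0\le n(1)<n(2)<\cdots$ such that
$$b_{n(i)}-b_{n(i)+1}\ge\tau_i,$$
and such that $\kappa=\rho\lim b_n$ has the following properties.
\begin{enumerate}
\item For $0\le k\le\kappa$ there is a hull function $X_k$ for $(\om,k)$ which is
a $C^\infty$ diffeomorphism. Each $C^m$ norm of $X_k-\id$ is bounded uniformly in
$k$.
\item The function $X_k$ is analytic for $k<\kappa$, and is not analytic for
$k=\kappa$.
\item There is a sequence $k_i>\kappa$ tending to $\kappa$ such that, for every
$\be\in(0,1]$, the infimum of the $\be$-H\"older constants of the hull functions
for $(\om,k_i)$ tends to $\infty$. Here $\inf\emptyset=\infty$.
\end{enumerate}
\end{thm}

By (1) and (3), the interval $[0,\kappa]$ is the largest one starting at $0$ on
which hull functions exist and are bounded in any given H\"older norm, $C^m$ norm
with $m\ge1$, or Sobolev norm of order greater than $1/2$.

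\begin{proof}[Proof of the Main Theorem from Theorem \ref{analytic}]
Let $e_1,e_2,\ldots$ be a computable list of the halting set without repetitions,
and take $\tau_i=2^{-e_i}/100$. By (1), (2) and Proposition \ref{unique} we have
$K(\om)=\kappa$. Suppose that $\kappa$ is computable. Given $e$, we can then find
$n$ with $b_n-\kappa/\rho<2^{-e}/100$. If $e=e_i$, this inequality forces
$n(i)<n$, and hence $i\le n$. So $e$ belongs to the halting set if and only if it
is one of $e_1,\ldots,e_n$. This decides the halting set, which is impossible.
\end{proof}

\section{Inserting a Large Partial Quotient}
\label{sec-insert}

\subsection{Statements}
Let $\|g\|_s$ be the supremum of $|g|$ on the strip $|\Im\theta|<s$, which we
call the strip of width $s$, and put $\|g\|^1_s=\|g\|_s+\|g'\|_s$. In this
section the letter $X$ always denotes an odd holomorphic map such that $X-\id$ is
$2\pi$-periodic, and $\hat X(m)$ are the Fourier coefficients of $X-\id$.

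\begin{defn}
A {\it family} with rotation number $\om$ consists of an open set
$\Om\subset\CC$ containing $0$, a function $H(k)=h(k)-\log|k|>0$ with $h$ finite
and continuous on $\Om$, and solutions $X_k$ of (\ref{hull}) for
$k\in\Om\setminus\{0\}$. We require that $X_k(\theta)$ be holomorphic in
$(k,\theta)$ for $|\Im\theta|<H(k)$, that it be real for real $k$ and $\theta$,
and that $\|X_k'-1\|_{H(k)}\le1/20$.
\end{defn}

The function $H$ is only a lower bound for the true width of analyticity. To
measure how good this bound is near $k=0$, put $D_m=4\sin^2\pi m\om$ and define a
formal series $c(z)=\sum_{m\ge1}c_m(\om)z^m$ by
\begin{equation}
\label{semi}
\sum_{m\ge1}D_mc_mz^m=ze^{c(z)}.
\end{equation}
This is the linearizing series of the semistandard map.

\begin{defn}
A family is {\it $\ve$-sharp}, with {\it witness} $m$, if
$$\bigl(c_m(\om)/8\bigr)^{1/(m+1)}>2e^{-h(0)-\ve}.$$
\end{defn}

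Fix a family with a noble rotation number $\om=[a_1,a_2,\ldots]$. Fix also
rationals $t$ and $\de\in(0,1)$ such that $t\ge2\de$ and $H>2\de$ on $\Om$. For a
convergent $p/q=[a_1,\ldots,a_l]$ choose an integer $A$ with
$e^{tq/2}\le A\le2e^{tq/2}$, and put
$$\tl\om=[a_1,\ldots,a_l,A,1,1,\ldots].$$
This section is devoted to the next two lemmas.

\begin{lem}
\label{insert}
For all large $q$ there is a holomorphic function $R$ on $\Om$, vanishing to
order at least $q$ at $0$, such that
$$V=-\tfrac1q\log|R|-H+\de$$
is a continuous map $\Om\to[0,\infty]$, and the following holds with
$$\tl H=H-t+\min(V,t/2)-3\de.$$
\begin{itemize}
\item[(a)] For $k\ne0$ with $\tl H(k)>0$ there are solutions $\tl X_k$ of
(\ref{hull}) with rotation number $\tl\om$, holomorphic in $(k,\theta)$ and real
for real arguments, such that $\|\tl X_k-X_k\|^1_{\tl H(k)}\le1/q$.
\item[(b)] If also $V(k)\le t/2$, then the $q$-th Fourier coefficient of
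$\tl X_k-\id$ has modulus at least $e^{-q(\tl H(k)+2\de)}$.
\item[(c)] Let $k\in\Om\setminus\{0\}$ be real, and let $\om^*$ be any irrational
whose expansion starts with $a_1,\ldots,a_l,A$. Let $Y$ be a hull function for
$(\om^*,k)$, and let $\nu$ be its largest oscillation on an interval of length
$2\pi/A$. Then $|R(k)|\le q(\nu+1/A)$.
\end{itemize}
\end{lem}

\begin{lem}
\label{sharp}
Suppose in addition that the family is $\ve$-sharp and $\ve+4\de<t/2$. Then for
all large $q$ we have $V(0)\le\ve+4\de$, and the pair $(\tl\om,\tl H)$ satisfies
the condition of $3\de$-sharpness with witness $q$.
\end{lem}

Both lemmas are effective. Each requirement that $q$ be large is an explicit
inequality, so a sufficient lower bound for $q$ can be computed from $\om$, $t$,
$\de$, and, in Lemma \ref{sharp}, from $\ve$, $h(0)$ and the witness. The
functions $R$ and $\tl X$ are produced by explicit iterations with explicit error
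bounds. Hence algorithms for $h$ and $X$ yield algorithms for $R$, $e^{-V}$ and
$\tl X$.

\subsection{The Newton step}
We use the Lagrangian form of the Newton method, as in Levi and Moser \cite{LM}.
We need a smallness condition which is exactly quadratic in the Diophantine
constant. Conditions of this kind are known (see for example \cite{Vi}), and we
include a proof in the form that we use.

In this subsection $\om$ is any irrational and $k$ is fixed. Put
$$g^-(\theta)=g(\theta-\al),\qquad\nabla g(\theta)=g(\theta+\al)-g(\theta),
\qquad\nabla^-g=g-g^-.$$
For a map $X$ with $\|X'-1\|_s\le1/10$ define
$$F=X'(\theta)\bigl(X(\theta+\al)-2X(\theta)+X(\theta-\al)-k\sin X(\theta)\bigr),
\qquad J=X'(\theta)X'(\theta+\al).$$
We call $F$ the {\it error} of $X$. It is odd and periodic, and $|1/J-1|\le1/4$.

Let $\Pi$ be either the mean value, or the average over translations by multiples
of $2\pi/q$. Assume that
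\begin{equation}
\label{dioph}
|m|\dist(m\om,\ZZ)\ge\ga\quad\text{whenever }\Pi e^{im\theta}=0,
\end{equation}
where $0<\ga\le1$. Then $\nabla$ and $\nabla^-$ are invertible on $\ker\Pi$, and
the inverses have norm $O(\ga^{-1}\de^{-2})$ from width $s$ to width $s-\de$. The
equations
$$(1-\Pi)\bigl(F+\nabla^-(J\nabla w)\bigr)=0,\qquad\Pi w=0$$
have a unique solution $w$, given by
\begin{equation}
\label{solve}
P=-(\nabla^-)^{-1}(1-\Pi)F,\qquad
d=\frac1J\Bigl(P-\frac{\Pi(P/J)}{\Pi(1/J)}\Bigr),\qquad w=\nabla^{-1}d.
\end{equation}
Since $J(-\theta)=J(\theta-\al)$, uniqueness shows that $w$ is odd. Put
$X^+=X\circ(\id+w)$, and let $F^+$ be its error. These operations preserve
reality and holomorphic dependence on $k$. When $\Pi$ is the mean value we
measure errors by
$$[F]_s=\inf\bigl\{\ga^{-2}\|F_0\|_s+\ga^{-1}\|F_1\|_s:\;F=F_0+\nabla^-F_1\bigr\}.$$

\begin{lem}
\label{newton}
There is an absolute constant $C$ such that the following holds for
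$0<\de\le1$, $\de<s$.
\begin{itemize}
\item[(a)] Let $\Pi$ be the average over translations, $g=(1-\Pi)F$, and
$Q=(C/(\ga\de))^C$. If $Q\|F\|_s\le1$, then
$$\|X^+-X\|^1_{s-\de}+\|F^+-F\|_{s-\de}\le Q\|g\|_s,\qquad
\|(1-\Pi)F^+\|_{s-\de}\le Q\|g\|_s\|F\|_s.$$
\item[(b)] Let $\Pi$ be the mean value, $\eta=[F]_s$, and $Q=(C/\de)^C$. If
$Q\eta\le1$, then
$$\|X^+-X\|^1_{s-\de}\le Q\eta,\qquad
\|X^+-X-X'w\|_{s-\de}+[F^+]_{s-\de}\le Q\eta^2.$$
\end{itemize}
\end{lem}

\begin{proof}
In this proof $O(\cdot)$ allows a factor of the same form as $Q$, and the loss of
a fixed fraction of $\de$ in the width. Derivatives are bounded by Cauchy's
estimates. For large $C$ the smallness assumptions ensure that all compositions
are defined.

Let $\phi=\id+w$. Then $\phi(\theta+\al)=\phi+\al+d$ and
$\phi(\theta-\al)=\phi-\al-d^-$, so that
\begin{equation}
\label{exact}
\begin{aligned}
F^+/\phi'=F(\phi)&+X'(\phi)\bigl(X(\phi+\al+d)-X(\phi+\al)\bigr)\\
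&-X'(\phi)\bigl(X(\phi-\al)-X(\phi-\al-d^-)\bigr).
\end{aligned}
\end{equation}
By Taylor's formula,
\begin{equation}
\label{taylor}
F^+/\phi'=F\circ\phi+\nabla^-\bigl((J\circ\phi)\,d\bigr)+O(|d|^2+|d^-|^2).
\end{equation}

(a) By (\ref{solve}), both $w$ and $d$ are $O(\|g\|_s)$, and
$\|g\|_s\le2\|F\|_s$. Replacing $\phi$ with $\id$ in (\ref{taylor}) gives
$F^+=F+\nabla^-(Jd)+O(\|g\|_s\|F\|_s)$. The operator $1-\Pi$ annihilates the sum
of the first two terms, and the claims follow.

(b) Write $F=F_0+\nabla^-F_1$ with $F_0=O(\ga^2\eta)$ and $F_1=O(\ga\eta)$. By
(\ref{solve}), both $P$ and $d$ are $O(\ga\eta)$, and $w=O(\eta)$. This gives the
estimates on $X^+$. Put $S=F_1\circ\phi+(J\circ\phi)d=O(\ga\eta)$. We have
$$\phi'\nabla^-S=\nabla^-(\phi'S)-(d^-)'S^-=\nabla^-(\phi'S)+O(\ga^2\eta^2).$$
Multiply (\ref{taylor}) by $\phi'$ and subtract the identity
$F_0+\nabla^-(F_1+Jd)=0$. The result is
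$$F^+=\bigl(\phi'\,F_0\circ\phi-F_0+O(\ga^2\eta^2)\bigr)
+\nabla^-\bigl(\phi'S-F_1-Jd\bigr).$$
The first bracket is $O(\ga^2\eta^2)$ and the second is $O(\ga\eta^2)$.
\end{proof}

Iterating part (b) with losses $\de/2,\de/4,\ldots$ gives a quadratically
convergent sequence. After increasing $C$ we obtain:

\begin{cor}
\label{kam}
Let (\ref{dioph}) hold for all $m\ne0$, let $\|X'-1\|_s\le1/15$, and put
$\eta=\ga^{-2}\|F\|_s$ and $Q=(C/\de)^C$. If $Q\eta\le1/30$, then there is a
solution $X^*$ of (\ref{hull}) with
$$\|X^*-X\|^1_{s-\de}\le Q\eta,\qquad\|X^*-X-X'w\|_{s-\de}\le Q\eta^2,$$
where $w$ is the first correction.
\end{cor}

\subsection{Proof of Lemma \ref{insert}}
From now on errors and the divisors $D_m$ refer to the rotation number $\tl\om$,
and $\Pi$ is the average over translations by multiples of $2\pi/q$. Constants
may depend on $\om$, $t$ and $\de$, but not on $k$ or $q$.

Put $\ga_0=1/(2+\max a_j)$. If $|m|\dist(m\tl\om,\ZZ)<1/2$, then by Legendre's
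theorem the corresponding fraction reduces to a convergent of $\tl\om$. In that
case $|m|\dist(m\tl\om,\ZZ)\ge1/(a+2)$, where $a$ is the partial quotient
following this convergent. So (\ref{dioph}) holds for $\tl\om$ with $\ga=\ga_0$
when $m\notin q\ZZ$, and with $\ga=\ga_0/A$ for all $m\ne0$. Also,
\begin{equation}
\label{Dq}
|q\tl\om-p|\le\frac1{Aq},\qquad D_q\le\frac{4\pi^2}{q^2}\,e^{-tq}.
\end{equation}

\begin{lem}
\label{normal}
For large $q$ there are maps $X^\flat_k$, holomorphic in $(k,\theta)$ and real
for real arguments, whose errors $F^\flat$ satisfy, at width $H(k)-\de$,
$$\|X^\flat-X\|^1\le\frac1{2q},\qquad\|F^\flat\|\le1,\qquad
\|(1-\Pi)F^\flat\|\le e^{-q^2}.$$
\end{lem}

\begin{proof}
Since $|\om-\tl\om|\le q^{-2}$, the error of $X_k$ is $O(q^{-2})$. Apply Lemma
\ref{newton}(a) with $\ga=\ga_0$ and a fixed loss $\de'$, and then reduce the
width by $\de'$ once more. The function $\Pi F^+$ has zero mean, so it contains
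no harmonics of order less than $q$. Hence the new error is
$O(\|F\|^2+e^{-q\de'})$. A fixed number of such steps, with total loss $\de/2$,
makes the error smaller than any prescribed power of $1/q$.

There is an absolute $C_1\ge1$ such that, for large $q$, the constant $Q$ of
Lemma \ref{newton}(a) for the loss $\de/(2q^2)$ is at most $q^{C_1}$. Start with
an error of size $\eta\le q^{-3C_1}$ and make $q^2$ steps with this loss. By
induction, the error $F_j$ after $j$ steps satisfies
$$\|(1-\Pi)F_j\|\le2\eta e^{-j},\qquad\|F_j\|\le5Q\eta\le\frac1{eQ}.$$
All the steps together change $X$ by $O(q^{-2})$.
\end{proof}

Define $R(k)$ to be the $q$-th Fourier coefficient of $F^\flat$. Then
$|R|\le e^{-q(H-\de)}$. Thus $V\ge0$, the function $R/k^q$ extends
holomorphically to $0$, and $V$ is continuous on $\Om$. Below, $\lesssim$ denotes
an inequality up to a fixed power of $q$.

\begin{proof}[Proof of (a)]
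Let $s=\tl H(k)+\de$. Then $H-\de-s\ge t/2+\de$. Since $F^\flat$ is odd, and its
harmonic of order $jq$ is at most $e^{-|j|q(H-\de-s)}$ at width $s$, we get
\begin{equation}
\label{leading}
\|F^\flat-2iR\sin q\theta\|_s\lesssim e^{-q(t+2\de)},\qquad
|R|e^{qs}\le e^{-q(t+\de)}.
\end{equation}
The second inequality is an equality if $V(k)\le t/2$. Apply Corollary \ref{kam}
to $X^\flat$, with $\ga=\ga_0/A$ and loss $\de/2$. As
$\ga^{-2}\lesssim e^{tq}$, we have $\eta\lesssim e^{-q\de}$, and we obtain the
required solution $\tl X$.
\end{proof}

\begin{proof}[Proof of (b)]
We compute the first correction $w$ in Corollary \ref{kam}. Call a term
negligible if it is $\lesssim e^{-2q\de}$ at width $s-\de/2$. By (\ref{leading}),
replacing $F^\flat$ with $2iR\sin q\theta$ in (\ref{solve}) changes $w$ by a
negligible term. After this replacement $P$ contains only the harmonics $\pm q$,
and $\|P\|_s\lesssim e^{-q(t/2+\de)}$.

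Let $\mu$ be the mean value of $1/J$. Write $1/J=\mu+J_1+J_2$, where
$J_1=\Pi(1/J)-\mu$. Since $J$ is holomorphic up to width $H-\de$, we have
$\|J_1\|_s\lesssim e^{-q\de}$. Now
$$d=\mu P+J_2P+(J_1P-\chi/J),$$
where the constant $\chi$ is the mean value of $J_1P/\mu$. The function $J_2P$
has no harmonics in $q\ZZ$, so inverting $\nabla$ on it costs only a constant
factor. The result is negligible because $t\ge2\de$. The last bracket has zero
mean and is $\lesssim e^{-q(t/2+2\de)}$, so its image under $\nabla^{-1}$ is
negligible too. Therefore, up to a negligible term,
$$\tl X=X^\flat+(X^\flat)'\cdot\frac{2i\mu R}{D_q}\sin q\theta.$$
The $q$-th Fourier coefficient of the product has modulus at least
$|\mu R|/(2D_q)$. By (\ref{Dq}) and the equality in (\ref{leading}), this is at
least $2e^{-q(s+\de)}$. The $q$-th coefficient of $X^\flat-\id$ is at most
$e^{-q(H-\de)}\le e^{-q(s+2\de)}$, and that of a negligible term is
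$\lesssim e^{-q(s+3\de/2)}$. Since $s+\de=\tl H+2\de$, part (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
We work on the real line. Let $f=\Pi F^\flat$ and $\sigma=\max|f|\ge|R|$. Since
$H>2\de$, both $\sigma$ and $\max|f'|$ are $\lesssim e^{-q\de}$. Suppose that
$\sigma>q(\nu+1/A)$. Then $|F^\flat-f|\le e^{-q^2}\le\sigma/q$.

Define $z_j$ by $X^\flat(z_j)=Y(\theta_0+2\pi j\om^*)$. Since $Y$ is onto, we can
choose $\theta_0$ so that $|f(z_0)|=\sigma$. Put $d_j=z_{j+1}-z_j-2\pi\tl\om$.
The sequence $X^\flat(z_j)$ is an orbit of the standard map. The calculations
(\ref{exact}) and (\ref{taylor}) therefore give
\begin{align}
B_jd_j-B_j'd_{j-1}&=-F^\flat(z_j)\quad\text{for some }B_j,B_j'\in[1/2,2],
\label{orb1}\\
J(z_j)d_j-J(z_{j-1})d_{j-1}&=-F^\flat(z_j)+O(d_j^2+d_{j-1}^2).
\label{orb2}
\end{align}
From $|q\om^*-p|\le1/A$ we obtain
\begin{equation}
\label{closing}
|z_{j+q}-z_j-2\pi p|\le2\nu.
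\end{equation}
Hence $|d_0+\cdots+d_{q-1}|\le\sigma$. It follows that $|d_j|\le4\sigma$ for some
$0\le j<q$. This is clear if these numbers have the same sign, and otherwise it
follows from (\ref{orb1}) at a change of sign.

Moving away from this index one step at a time, we find that $d_j=O(q\sigma)$ for
all $0\le j\le q$. Indeed, at each step (\ref{orb1}) bounds the remainder in
(\ref{orb2}) by $O(q^2\sigma^2)=o(\sigma)$, so $J(z_j)d_j$ changes by at most
$3\sigma$. Consequently $z_j=z_0+2\pi jp/q+O(q^2\sigma)$. The function $f$ has
period $2\pi/q$, and so $F^\flat(z_j)=f(z_0)+o(\sigma)$. Summing (\ref{orb2})
over $1\le j\le q$ gives
$$J(z_q)d_q-J(z_0)d_0=-qf(z_0)+o(q\sigma).$$
By (\ref{closing}) the left side is $O(\nu)=O(\sigma/q)$. This is a contradiction
for large $q$.
\end{proof}

\subsection{Proof of Lemma \ref{sharp}}
We first show that in a family with any irrational rotation number $\om$,
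\begin{equation}
\label{limit}
\lim_{k\to0}\frac{|\hat X_k(m)|}{|k/2|^m}=c_m(\om),\qquad m\ge1.
\end{equation}
The argument uses only the bound $|\hat X_k(m)|\le e^{-|m|H(k)}$, and so applies
to $\tl X$ as well. By this bound, $\hat X_k(m)(-2/k)^m$ has a limit $v_m$ at
$k=0$. Keep $z=-ke^{i\theta}/2$ fixed and small, and let $k\to0$. Then
$X_k(\theta)-\theta$ tends to $v(z)=\sum_{m\ge1}v_mz^m$, and $k\sin X_k(\theta)$
tends to $ize^{iv(z)}$. Thus (\ref{hull}) becomes (\ref{semi}) for the series
$iv$, which proves (\ref{limit}).

Next we use the positivity of the coefficients $c_m$, following Davie \cite{Da}.
From (\ref{semi}) and $0<D_m\le4$ we obtain
$$c_1\ge\frac14,\qquad c_{j+1}\ge\frac{c_j}{D_{j+1}}\ge\frac{c_j}4,\qquad
c_{j+m+1}\ge\frac{c_jc_m}8.$$
Let $m$ be the witness of sharpness and put $B=2e^{-h(0)-\ve}$. For large $q$ we
have $c_m(\tl\om)/8>B^{m+1}$ by continuity. The inequalities above then give
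$c_j(\tl\om)\ge\operatorname{const}\cdot B^j$ for all $j$, with a positive
constant independent of $q$. By (\ref{Dq}),
$$c_q(\tl\om)\ge c_{q-1}(\tl\om)/D_q\ge\operatorname{const}\cdot B^qe^{tq}.$$
Write $\tl h=\tl H+\log|k|$. Lemma \ref{insert}(a) and (\ref{limit}) give
$c_q(\tl\om)\le(2e^{-\tl h(0)})^q$. Hence $\tl h(0)\le h(0)+\ve-t+\de$ for large
$q$. This says that $\min(V(0),t/2)\le\ve+4\de$, and so $V(0)\le\ve+4\de<t/2$.

Lemma \ref{insert}(b) now applies to all small $k$, and (\ref{limit}) gives
$$c_q(\tl\om)\ge\bigl(2e^{-\tl h(0)-2\de}\bigr)^q.$$
Since $\tl h(0)$ is bounded independently of $q$, this implies $3\de$-sharpness
with witness $q$ when $q$ is large. \qed

\section{Superharmonic Functions on the Real Axis}
\label{sec-potential}

Let $\DD$ be the unit disk, and let $|S|$ denote the length of a set
$S\subset\RR$. For $1/4\le b\le1/2$ and $0<r\le10^{-4}$ put
$$\Om(b,r)=\Bigl\{y\in\DD:\;\log\frac b{|y|}-\frac{|y-b|}{10}>-\frac r2\Bigr\}.$$
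These open sets increase with $b$ and with $r$. The inequality
$\log(b/|y|)\ge1-|y|/b$ shows that
\begin{equation}
\label{disks}
B\Bigl(y,\frac{b-y+r}{10}\Bigr)\subset\Om(b,r)\quad\text{for }0\le y\le b.
\end{equation}
Let $\Psi:\Om(b,r)\to[0,1]$ be continuous and superharmonic. Its {\it downward
slope} at $x$ is
$$\Lambda\Psi(x)=\sup_{y\ne x}\frac{\Psi(x)-\Psi(y)}{|y-x|}.$$
The following two lemmas hold with an absolute integer constant $M\ge2$. For the
background facts used in the proofs see \cite{Ra} and \cite[Chapter I]{Ga}.

\begin{lem}
\label{slope}
We have $\Lambda\Psi<r^{-M}$ on $[0,b]$, outside a set of length at most $r/8$.
\end{lem}

\begin{lem}
\label{harnack}
Let $V:\Om(b,r)\to[0,\infty]$ be continuous, and either superharmonic or
identically infinite on each component of $\{\Psi<1\}$. Let $S\subset[0,b]$ be a
compact set such that $\Psi\le1/10$ on $S\cup\{0\}$ and
\begin{equation}
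\label{dense}
|[y,b]\setminus S|\le(b-y)/80\quad\text{for }0\le y\le b.
\end{equation}
If $\ve,\la>0$ and $V(0)\le\ve$, then $|\{x\in S:V(x)\ge\la\}|\le r^{-M}\ve/\la$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{slope}]
Suppose first that $\Psi$ is defined on $B(0,4)$ instead. We claim that
\begin{equation}
\label{weak}
|\{x\in[-1,1]:\Lambda\Psi(x)\ge L\}|\le CL^{-1/2}.
\end{equation}
Points $y$ with $|y|\ge2$ contribute at most $1$ to the slope. On $B(0,3)$ we have
the Riesz decomposition $\Psi=U+U_0$, where $U(y)=-\int\log|y-z|\,d\mu(z)$. The
mass of $\mu$ is bounded, and the harmonic function $U_0$ has bounded gradient on
$B(0,2)$. It remains to estimate $U(x)-U(y)$ for $|y|<2$, and by symmetry we may
assume that $\Im y\ge0$.

Let $\mu^*$ be obtained from $\mu$ by reflecting its part in the upper half-plane
into the lower one, and let $U^*$ be its potential. Then $U^*=U$ on $\RR$. In the
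closed upper half-plane we have $U^*\le U$, and $U^*$ decreases along upward
vertical rays. Hence, with $y^*=y+i|y-x|$,
$$U(x)-U(y)\le\lim_{u\downarrow0}U^*(x+iu)-U^*(y^*)\le2|y-x|N(x).$$
Here $N(x)$ is the supremum over the cone $|\Re\zeta-x|\le\Im\zeta$,
$0<\Im\zeta\le5$, of the modulus of $g(\zeta)=\int d\mu^*(z)/(\zeta-z)$. In the
upper half-plane $\Im g\le0$. So $\Re\sqrt{ig}$ is a non-negative harmonic
function there, which is comparable to $|g|^{1/2}$ and bounded at $\zeta=i$. The
weak type inequality for the non-tangential maximal function of a Poisson
integral now gives (\ref{weak}).

In the setting of the lemma, cover $[0,b]$ by $O(1/r)$ intervals of length $r/20$
centered in $[0,b]$. By (\ref{disks}) we can apply (\ref{weak}) to each of them
after rescaling. The set where $\Lambda\Psi\ge r^{-M}$ therefore has length
$O(r^{(M-1)/2})$, which is less than $r/8$ if $M$ is large.
\end{proof}

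\begin{proof}[Proof of Lemma \ref{harnack}]
We start with a local estimate. If $y$ is real, $B(y,\varrho)\subset\Om(b,r)$ and
$\Psi(y)\le1/10$, then
\begin{equation}
\label{local}
|\{x\in[y,y+\varrho/2]:\;\Psi(x)\le1/10,\;V(x)\ge\la\}|\le C\varrho V(y)/\la.
\end{equation}
By rescaling and summing over dyadic scales, it suffices to treat the disk $\DD$
and the part $Z$ of this set which lies in $[1/4,1/2]$. Put
$G=\DD\cap\{\Psi<1\}$ and $G_1=G\cup B(0,1/8)$, and denote Green's functions by
$g$. Let $x\in Z$. We have $g_\DD(\cdot,0)\le\log8$ outside $B(0,1/8)$, and
$g_{G_1}(\cdot,x)\le g_\DD(\cdot,x)\le\log16$ inside it. The maximum principle
gives
\begin{align*}
g_{G_1}(\cdot,0)&\ge g_\DD(\cdot,0)-\Psi\log8&&\text{on }G_1,\\
g_G(\cdot,x)&\ge g_{G_1}(\cdot,x)-\Psi\log16&&\text{on }G.
\end{align*}
Evaluate the first inequality at $x$ and the second at $0$. By the symmetry of
Green's function,
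$$g_G(0,x)\ge\log2-\tfrac1{10}\log128=\tfrac3{10}\log2.$$
The potential $u=\int_Zg_G(\cdot,x)\,dx$ is bounded by an absolute constant $C$.
It is harmonic on $G\setminus Z$, and tends to $0$ on $\partial G$ outside a polar
set. So $V\ge\la u/C$ on $G$, again by the maximum principle. Evaluating at $0$
gives $|Z|=O(V(0)/\la)$, which proves (\ref{local}).

We now build a chain of points $y_j\in S\cup\{0\}$ with $V(y_j)\le(16C)^j\ve$,
where $C$ is the constant in (\ref{local}). Start with $y_0=0$. Given $y_j$, put
$\varrho_j=(b-y_j+r)/10$, and stop if $y_j+\varrho_j/2\ge b$. Otherwise, by
(\ref{dense}), the set $S$ meets $[y_j+\varrho_j/4,y_j+\varrho_j/2]$ in length at
least $\varrho_j/8$. By (\ref{disks}) and (\ref{local}), this intersection
contains a suitable point $y_{j+1}$.

Each step multiplies $b-y_j+r$ by at most $39/40$, so the chain stops after
$O(\log(1/r))$ steps. The intervals $[y_j,y_j+\varrho_j/2]$ cover $[0,b]$, and
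summing (\ref{local}) over them proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{analytic}}
\label{sec-proof}

We fix all tolerances in advance:
$$r_n=10^{-4}2^{-n},\qquad\la_n=r_n^{M+1},\qquad\ve_n=r_n^{2M+4},\qquad
\de_n=\ve_{n+1}/4.$$
The number $\rho$ is chosen in the first step of the construction. We then write
$k=\rho x$, and regard domains and functions as given in the variable $x$.

\begin{mlem}
\label{main}
One can compute, successively for $n=0,1,2,\ldots$,
\begin{itemize}
\item nested sets $S_n\subset[0,1/2]$, each a finite union of closed intervals
with rational endpoints, with $b_n=\max S_n>1/4$;
\item families $(\om_n,\Om_n,H_n,X_n)$ with $\om_n$ noble and
$\Om_n=\Om(b_n,r_n)$;
\item continuous functions $0=\Psi_0\le\Psi_1\le\cdots\le1$, where $\Psi_{n+1}$
is defined on $\Om_n$;
\item numbers $s_n\ge0$, whose non-zero terms are $\tau_1,\tau_2,\ldots$ in this
order,
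\end{itemize}
so that the following conditions hold.
\begin{enumerate}
\item The $n$-th family is $\ve_n$-sharp, with a known witness.
\item Each $\Psi_n$ is harmonic on $\{\Psi_n<1\}$, and for some constant $T_n$,
$$H_n(x)=\log\frac1{|x|}-T_n+\sum_{j<n}\la_j\bigl(\Psi_{j+1}(x)-\Psi_j(x)\bigr).$$
\item $\Psi_n\le\sum_{j<n}r_j$ on $S_n\cup\{0\}$, and
$\Lambda\Psi_{j+1}<r_j^{-M}$ on $S_n$ for all $j<n$.
\item The function $\Gamma_n(y)=y-80\,|[0,y]\setminus S_n|$ attains its maximum
over $[0,b_n]$ at $b_n$, and $\Gamma_n(b_n)\ge1/2-\sum_{j<n}(s_j+42r_j)$.
\item $H_n(b_n)\ge r_n$, and $b_n\le b_{n-1}-s_{n-1}-2r_{n-1}$ if $n\ge1$.
\end{enumerate}
\end{mlem}

The set $\{\Psi_n=1\}$ consists of the holes mentioned in the outline. Before
giving the proof we record some consequences of the conditions.

By (2), each $\Psi_n$ is superharmonic, since it is harmonic wherever it is less
than its upper bound $1$. Also, $H_n+\log|x|$ is harmonic on $\{\Psi_n<1\}$.
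Condition (4) implies (\ref{dense}) for $S_n$, as well as
$b_n\ge\Gamma_n(b_n)>0.48$. Finally, the sum in (2) equals
$$\sum_{j=1}^{n-1}(\la_{j-1}-\la_j)\Psi_j+\la_{n-1}\Psi_n.$$
All the coefficients here are positive. By (3), the downward slope of this sum on
$S_n$ is thus at most $\sum\la_jr_j^{-M}<1/10$. Therefore
\begin{equation}
\label{cone}
H_n(y)\ge H_n(x)+\log\frac x{|y|}-\frac{|y-x|}{10}
\quad\text{for }x\in S_n\setminus\{0\},\;y\in\Om_n.
\end{equation}
Taking $x=b_n$ and using (5), we see that $H_n>r_n/2$ on $\Om_n$. Two more special
cases of (\ref{cone}) are
\begin{align}
H_n(y)&\ge H_n(b_n)+(b_n-y)&&\text{for }0<y\le b_n,\label{below}\\
H_n(x)&\le H_n(b_n)+5(b_n-x)&&\text{for }x\in S_n,\;x\ge1/4.\label{above}
\end{align}

\begin{proof}[Proof of the Main Lemma]
We begin with $n=0$. Take a noble number in $I$, and apply Corollary \ref{kam} to
$X=\id$ with loss $1$. For a small rational $\rho_*$ this gives a family on the
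disk $|k|<\rho_*/e$, with $H=\log(\rho_*/|k|)$ and $|X'-1|\le1/100$. It is
$\ve$-sharp for some $\ve$, with witness $1$.

Apply Lemmas \ref{insert} and \ref{sharp} to this family with $\de=\ve_0/4$ and
$t>2\ve+8\de$. Choose $q>100$ so large that every number whose expansion starts
with $a_1,\ldots,a_l$ lies in $I$. The new family is $3\de$-sharp. Choose a
rational $h_0\in(\tl h(0)-\de,\tl h(0))$, and then a rational
$\rho\in(0,e^{h_0})$ such that $\tl h$ is defined and greater than $h_0$ for
$|k|<\rho$. Replacing $\tl H$ with $H_0=h_0-\log|k|$ gives an $\ve_0$-sharp family
on this disk. With $S_0=[0,1/2]$, all the conditions hold.

\medskip
\noindent
{\bf The induction step.}
Compute a rational $\eta_n$ with
$$H_n(b_n)\le\eta_n\le H_n(b_n)+r_n.$$
Let $\tau_i$ be the first term of the given sequence which has not been used yet.
If $\eta_n\le\tau_i/i$, put $s_n=\tau_i$ and $n(i)=n$. Otherwise put $s_n=0$. Let
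$$t_n=\eta_n+s_n\ge r_n.$$
Lemmas \ref{insert} and \ref{sharp} apply to the $n$-th family with $t=t_n$,
$\de=\de_n$ and $\ve=\ve_n$. Choose a convergent of $\om_n$ lying beyond all the
previously inserted partial quotients. We require its denominator, denoted $q_n$
from now on, to be large enough for both lemmas and to satisfy
\begin{equation}
\label{qn}
q_n\ge r_{n+1}^{-n-2},\qquad q_n\ge4e^{q_{n-1}}\quad(n\ge1\text{ in the second inequality}).
\end{equation}
Denote the resulting objects by $A_n$, $R_n$, $V_n$, $\om_{n+1}$ and $X_{n+1}$.
Since $\sum1/q_n<1/100$, the bound $|X_{n+1}'-1|\le1/20$ is maintained. On
$\Om_n$ define
$$\Psi_{n+1}=\min(1,\Psi_n+V_n/\la_n),\qquad
H_{n+1}=H_n-t_n+\la_n(\Psi_{n+1}-\Psi_n)-3\de_n.$$
Since $\la_n\le t_n/2$, we have $H_{n+1}\le\tl H$. Wherever $\Psi_{n+1}<1$ we have
$V_n<\la_n$, and hence $H_{n+1}=\tl H$.

On each component of $\{\Psi_n<1\}$ the function $V_n$ is superharmonic or
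identically infinite, and it is harmonic where it is finite. This gives (2).
Lemma \ref{sharp} gives $V_n(0)\le2\ve_n\le\la_nr_n$. So the bound in (3) holds at
$0$, and (1) follows.

We now choose the new set. By Lemma \ref{harnack}, the part of $S_n$ on which
$V_n\ge\la_nr_n$ has length at most $2r_n^2\le r_n/8$. Together with Lemma
\ref{slope}, this shows that the inequalities
\begin{equation}
\label{good}
V_n(x)<\la_nr_n,\qquad\Lambda\Psi_{n+1}(x)<L,\qquad\text{where }L=r_n^{-M},
\end{equation}
hold on $S_n$ outside a set of length at most $r_n/4$.

Condition (\ref{good}) is open in $S_n$, and can be verified in finite time when
it holds. Indeed, the first inequality implies that $\Psi_{n+1}$ is harmonic near
$x$. The second then holds if and only if, for some small rational $u>0$,
\begin{align*}
|\operatorname{grad}\Psi_{n+1}(y)|&<L&&\text{for }|y-x|\le u,\\
\Psi_{n+1}(x)-\Psi_{n+1}(y)&<L|y-x|&&\text{for }u\le|y-x|\le2/L.
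\end{align*}
An exhaustive search therefore finds a finite union $S_n'\subset S_n$ of closed
rational intervals on which (\ref{good}) holds, with
$|S_n\setminus S_n'|\le r_n/2$.

Let $b_{n+1}$ be the largest point of $[0,b_n-s_n-2r_n]$ at which the piecewise
linear function $y-80\,|[0,y]\setminus S_n'|$ is maximal. Put
$S_{n+1}=S_n'\cap[0,b_{n+1}]$. The value of this function at the right endpoint
of the interval is at least $\Gamma_n(b_n)-s_n-42r_n$, which gives (4). The
function strictly decreases outside $S_n'$, so $b_{n+1}\in S_{n+1}$. Condition
(3) follows from (\ref{good}). By (\ref{below}),
$$H_{n+1}(b_{n+1})\ge H_n(b_n)+s_n+2r_n-t_n-3\de_n\ge r_n-3\de_n\ge r_{n+1},$$
which gives (5). The derivation of (\ref{cone}) used only (2) and (3), so it
applies to $H_{n+1}$ and shows that $H_{n+1}>0$ on $\Om_{n+1}\subset\Om_n$. Thus
the new family is defined on all of $\Om_{n+1}$.

It remains to check that every $\tau_i$ is used. By (2),
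$$0<H_n(b_n)\le\log4-T_0+\sum_j\la_j-\sum_{j<n}t_j.$$
Hence $\sum t_n<\infty$. In particular $\eta_n\to0$, and each test
$\eta_n\le\tau_i/i$ is eventually passed.
\end{proof}

\subsection*{The limiting rotation number}
Each step fixes a longer initial segment of the continued fraction. So $\om_n$
converges to a computable irrational $\om\in I$. Apart from the numbers $A_n$,
its partial quotients are bounded. Moreover,
$$\sum\frac{\log A_n}{q_n}\le\sum\Bigl(\frac{t_n}2+\frac1{q_n}\Bigr)<\infty,$$
and thus $\om$ is a Brjuno number. Put $b=\lim b_n$ and $\kappa=\rho b$. Condition
(5) of the Main Lemma gives $b_{n(i)}-b_{n(i)+1}\ge\tau_i$.

\subsection*{Up to the threshold}
For $k=0$ we take $X_0=\id$. Let $k=\rho x$ with $0<x\le b$. By (\ref{below}) we
have $H_{n+1}(x)\ge r_{n+1}+b-x$. Lemma \ref{insert}(a) then gives
$$\|X_{n+1,k}-X_{n,k}\|^1_{r_{n+1}+b-x}\le1/q_n\le r_{n+1}^{n+2}.$$
By Cauchy's estimates, $X_{n,k}$ converges on $\RR$ in every $C^m$ norm,
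uniformly in $k$. The limit $X_k$ is a hull function for $(\om,k)$ with
$|X_k'-1|\le1/20$. This proves part (1) of the theorem. If $x<b$, the convergence
is uniform on the strip of width $b-x$, so $X_k$ is analytic.

\subsection*{At the threshold}
The sets $S_n$ are closed and nested, so they all contain $b$. In particular
$\Psi_{n+1}(b)<1$ for all $n$, and Lemma \ref{insert}(b) gives
$$|\hat X_{n+1,\kappa}(q_n)|\ge e^{-q_n(H_{n+1}(b)+2\de_n)}.$$
By (\ref{above}) we have $H_{n+1}(b)\le\eta_{n+1}+5(b_{n+1}-b)\to0$. By
(\ref{qn}), on the real line
$$|X_\kappa-X_{n+1,\kappa}|\le2/q_{n+1}\le e^{-q_n}/2.$$
Therefore $|\hat X_\kappa(q_n)|\ge e^{-o(q_n)}$, and $X_\kappa$ is not analytic.
This completes the proof of part (2).

\subsection*{Beyond the threshold}
Let $n=n(i)$. By (\ref{dense}) and the bound $|S_n\setminus S_n'|\le r_n/2$, there
is a point $x_i\in S_n'\cap[b_n-r_n,b_n]$. Put $k_i=\rho x_i$. Then $k_i>\kappa$
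and $k_i\to\kappa$. Since $r_n\le\eta_n$, inequalities (\ref{above}) and
(\ref{good}) give $H_n(x_i)+V_n(x_i)\le7\eta_n$. By the choice of $n(i)$ we also
have $t_n\ge i\eta_n$. Hence
$$|R_n(x_i)|\ge e^{-7\eta_nq_n},\qquad A_n\ge e^{i\eta_nq_n/2}.$$
Suppose that a hull function for $(\om,k_i)$ is $\be$-H\"older with constant $N$.
Lemma \ref{insert}(c) gives
$$e^{-7\eta_nq_n}\le q_n(2\pi N+1)A_n^{-\be}.$$
By (\ref{qn}) we have $\eta_nq_n\ge r_nq_n\ge\sqrt{q_n}$. So for $i\ge16/\be$,
$$2\pi N+1\ge e^{\sqrt{q_n}}/q_n.$$
The right side tends to infinity with $i$. This proves part (3), and Theorem
\ref{analytic} follows. \qed

\section{Concluding remarks}

\subsection*{Other notions of breakdown}
Theorem \ref{analytic} locates the first loss of analyticity of the hull function,
and the first loss of any uniform H\"older bound on it. We have not proved that
the invariant circle ceases to exist as a curve for some $k$ slightly larger than
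$\kappa$. So we make no claim about the threshold defined by the mere existence
of a circle, or about the upper critical function of \cite{BG2}. Extending our
argument to the former appears to require a lower bound on the exponentially
small splitting of separatrices at the resonances with denominators $q_n$.

\subsection*{Diophantine rotation numbers}
Our rotation numbers are Liouville numbers, and the large partial quotients are
essential to the proof. We do not know whether $K(\om)$ is computable for every
computable Diophantine $\om$, or even for the golden mean.

\begin{thebibliography}{FHL}

\bibitem[AL]{AL} S. Aubry, P. Y. Le Daeron, The discrete Frenkel--Kontorova model
and its extensions. I. Physica D 8 (1983), 381--422.

\bibitem[ABC]{ABC} A. Avila, X. Buff, A. Ch\'eritat, Siegel disks with smooth
boundaries. Acta Math. 193 (2004), 1--30.

\bibitem[BG1]{BG1} A. Berretti, G. Gentile, Bryuno function and the standard map.
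Comm. Math. Phys. 220 (2001), 623--656.

\bibitem[BG2]{BG2} A. Berretti, G. Gentile, Scaling of the critical function for
the standard map: some numerical results. Nonlinearity 17 (2004), 649--670.

\bibitem[BY1]{BY1} M. Braverman, M. Yampolsky, Non-computable Julia sets.
J. Amer. Math. Soc. 19 (2006), 551--578.

\bibitem[BY2]{BY2} M. Braverman, M. Yampolsky, Computability of Julia sets.
Springer, 2009.

\bibitem[CL]{CL} R. Calleja, R. de la Llave, A numerically accessible criterion
for the breakdown of quasi-periodic solutions and its rigorous justification.
Nonlinearity 23 (2010), 2029--2058.

\bibitem[Da]{Da} A. M. Davie, The critical function for the semistandard map.
Nonlinearity 7 (1994), 219--229.

\bibitem[FHL]{FHL} J.-Ll. Figueras, A. Haro, A. Luque, Rigorous computer-assisted
application of KAM theory: a modern approach. Found. Comput. Math. 17 (2017),
1123--1193.

\bibitem[Ga]{Ga} J. B. Garnett, Bounded analytic functions. Academic Press, 1981.

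\bibitem[Gr]{Gr} J. M. Greene, A method for determining a stochastic transition.
J. Math. Phys. 20 (1979), 1183--1201.

\bibitem[Ju]{Ju} I. Jungreis, A method for proving that monotone twist maps have
no invariant circles. Ergodic Theory Dynam. Systems 11 (1991), 79--84.

\bibitem[LM]{LM} M. Levi, J. Moser, A Lagrangian proof of the invariant curve
theorem for twist mappings. Proc. Sympos. Pure Math. 69 (2001), 733--746.

\bibitem[MS]{MS} S. Marmi, J. Stark, On the standard map critical function.
Nonlinearity 5 (1992), 743--761.

\bibitem[Ra]{Ra} T. Ransford, Potential theory in the complex plane. Cambridge
University Press, 1995.

\bibitem[St]{St} J. Stark, An exhaustive criterion for the non-existence of
invariant circles for area-preserving twist maps. Comm. Math. Phys. 117 (1988),
177--189.

\bibitem[Vi]{Vi} J. Villanueva, A new approach to the parameterization method for
Lagrangian tori of Hamiltonian systems. J. Nonlinear Sci. 27 (2017), 495--530.

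\bibitem[We]{We} K. Weihrauch, Computable analysis. Springer, 2000.

\end{thebibliography}
\end{document}
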